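\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\SS{{\mathbb{S}}}
\allowdisplaybreaks

\title{KPZ equation, time reversal and invariant measures: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Funaki and Quastel proved that a certain regularization of the periodic KPZ
equation, started in equilibrium, converges to the Cole-Hopf solution plus
$\tfrac1{24}t$. They deduced that geometric Brownian motion with a Lebesgue
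distributed height is invariant for the stochastic heat equation on $\R$.

We give a short proof of both results by It\^o calculus. The nonlinear term
produced by the Cole-Hopf transform is exactly $\tfrac1{24}Z$ plus the
divergence of an explicit vector field of size $\sqrt\e$, and the time integral
of a divergence is the sum of a forward and a backward It\^o integral. The
latter fact also gives the invariant measure of the regularized equation and a
bound on its mean height. No discretization, chaos expansion or polymer
estimate is needed, and the convergence is obtained in probability.
\end{abstract}

\section{Introduction and main results}

Let $\dot W$ be a space-time white noise. The Kardar-Parisi-Zhang (KPZ) equation
$$
\partial_t h = \tfrac12 \partial_x^2 h + \tfrac12 (\partial_x h)^2 + \dot W
$$
has no classical meaning, because $h$ is as rough in $x$ as a Brownian path. Its
\emph{Cole-Hopf solution} is $h=\log Z$, where $Z$ solves the stochastic heat
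equation (SHE)
\begin{equation}\label{eq:SHE}
\partial_t Z = \tfrac12 \partial_x^2 Z + Z\dot W, \quad x\in\R.
\end{equation}
With $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, this equation is read in the mild form
$$
Z(t,x) = p_t*Z(0,\cdot)(x)+\int_0^t\int_\R p_{t-s}(x-y)Z(s,y)\,W(dsdy).
$$
We use the following standard facts \cite{Wal,Mue,Shi,BG}. Let $Z(0,\cdot)$ be
positive, continuous and independent of $W$, with each of its moments growing
at most exponentially in $|x|$. Then there is a unique adapted solution whose
second moment grows at most exponentially in $|x|$, locally uniformly in $t$.
It is the $L^2$-limit of the Picard iterates, and it is continuous and strictly
positive. The same holds on the torus $\SS_M=\R/M\Z$, with the periodic heat
kernel $p^M_t(x)=\sum_{n\in\Z}p_t(x+nM)$.

To find invariant measures, Funaki and Quastel \cite{FQ} smoothed the nonlinearity
together with the noise. Take an even $\eta\in C_0^\infty(\R)$ with $\eta\ge0$,
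$\int\eta=1$ and support in $[-1,1]$, and put
$$
\eta^\e(x)=\e^{-1}\eta(x/\e),\quad \eta_2^\e=\eta^\e*\eta^\e,\quad
\xi^\e=\eta^\e_2(0),\quad W^\e=\eta^\e*W.
$$
Their approximating equation is
\begin{equation}\label{eq:FQ}
\partial_t h = \tfrac12\partial_x^2h
+\tfrac12\big((\partial_xh)^2-\xi^\e\big)*\eta_2^\e+\dot W^\e,\quad x\in\SS_M,
\end{equation}
and its limit is described by
\begin{equation}\label{eq:24}
\partial_t Z = \tfrac12\partial_x^2Z+\tfrac1{24}Z+Z\dot W,\quad x\in\SS_M.
\end{equation}
The solution of \eqref{eq:24} is $e^{t/24}$ times that of the SHE on $\SS_M$.
Let $B^M$ be a Brownian bridge with $B^M(0)=B^M(M)=0$, independent of $W$ and
viewed as a function on $\SS_M$. The first result is Theorem 1.1 of \cite{FQ},
with convergence in law strengthened to convergence in probability.

\begin{thm}\label{thm:1}
Fix $M\ge1$ and $a\in\R$. Let $h^{\e,M}$ solve \eqref{eq:FQ} with initial value
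$a+B^M*\eta^\e(\cdot)-B^M*\eta^\e(0)$, and let $Z^M$ solve \eqref{eq:24} with
initial value $e^{a+B^M}$. Then, for every $t\ge0$,
$$
e^{h^{\e,M}(t,\cdot)}\longrightarrow Z^M(t,\cdot)\quad\text{as }\e\downarrow0
$$
in probability in $C(\SS_M)$. Moreover, $Z^M(t,\cdot)/Z^M(t,0)$ has the law of
$e^{B^M}$.
\end{thm}

Next let $B$ be a two-sided Brownian motion with $B(0)=0$. For $c\in\R$, define
an infinite measure $\mu^c$ on $\mathcal C_+=C(\R,(0,\infty))$ by
$$
\int G\,d\mu^c=\int_\R E\big[G\big(x\mapsto e^{a+B(x)+cx}\big)\big]\,da .
$$
Write $E_Z$ for the expectation for \eqref{eq:SHE} started from $Z$. The second
result is Theorem 1.2 of \cite{FQ}.

\begin{thm}\label{thm:2}
Let $t\ge0$ and $c\in\R$. If $G$ is a measurable function on $\mathcal C_+$ which
is nonnegative or $\mu^c$-integrable, then
$$
\int E_Z[G(Z(t))]\,\mu^c(dZ)=\int G\,d\mu^c .
$$
\end{thm}

The proof in \cite{FQ} finds the invariant measure of \eqref{eq:FQ} from a
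lattice approximation. It then wraps the height around a circle, estimates the
nonlinear term of the Cole-Hopf transformed equation by the Wiener-It\^o
expansion and the diagram formula, and concludes by weak compactness. Gubinelli
and Perkowski \cite{GP} adapted this strategy to prove the uniqueness of energy
solutions, again through a Kipnis-Varadhan estimate and Gaussian analysis of the
remainder. Hoshino \cite{Hos} used paracontrolled calculus to extend the
convergence to nonstationary initial values, which we do not consider.

Up to height shifts, Theorem \ref{thm:2} goes back to Bertini and Giacomin
\cite{BG}, who obtained it from the weakly asymmetric exclusion process. The
most direct proof known to us is that of Gu and Quastel \cite{GQ}, by Stein's
method. It uses the polymer representation, Gaussian integration by parts in
the noise and in the initial value, negative moments of $Z$, and a cancellation
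estimate for a pair of polymer paths. It does not address Theorem \ref{thm:1}.

Our proof applies one formula three times. The formula (Lemma \ref{lem:FB})
expresses the time integral of the divergence of a vector field through a
forward and a backward It\^o integral. The first field is the KPZ nonlinearity.
Its divergence is zero, so the Girsanov density of \eqref{eq:FQ} with respect to
the linear equation can be reversed in time, and this gives the invariant
measure. The second field is $h$ minus its mean, and it controls the mean
height. The third field (Lemma \ref{lem:key}) is of size $\sqrt\e$, and its
divergence is the whole error term in the Cole-Hopf transform. Two integrations
by parts in $x$ verify this and produce the constant $\tfrac1{24}$. The theorems
then follow from Gronwall's inequality.

Several ingredients are borrowed. The forward-backward formula is a version of
the decomposition of Lyons and Zheng \cite{LZ}, developed for one-forms in
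\cite{LZh} and applied to the stochastic Burgers equation in \cite{GJ,GP}.
Comparing Girsanov densities under time reversal is also classical, see
\cite{Fol}. Dunlap, Gu and Rosati \cite{DGR} use such a comparison for the open
KPZ equation, taking the Gaussian invariant measure as known. The vanishing of
the first divergence is the usual formal reason for the invariance of white
noise, see \cite[Section 1]{GQ}. The route through the Cole-Hopf transform and
the torus, and the treatment of the drift $c$ and of the height $a$, follow
\cite{FQ}. What we believe to be new is Lemma \ref{lem:key}, together with the
reduction of the whole argument to Lemma \ref{lem:FB}. Besides the facts on the
SHE stated above, we use only basic stochastic calculus in Hilbert spaces
\cite{DZ}.

Section \ref{sec:2} treats the approximating equation and its time reversal.
Section \ref{sec:3} treats the Cole-Hopf transform and proves the two theorems.

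\section{KPZ approximating equation and its time reversal}\label{sec:2}

\subsection{Approximating equations and their invariant measure}

Until Section \ref{sec:line} we fix $M$ and $T>0$, write $\SS=\SS_M$, and assume
$0<\e<M/4$. Constants $C$ may depend on $M$, $T$ and $\eta$, but not on $\e$. We
write $\lan\cdot,\cdot\ran$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\SS)$, and $H^m$ for the Sobolev spaces on $\SS$. We also set
$$
h_t=h(t,\cdot),\quad h'=\partial_xh,\quad \bar h=\frac1M\int_\SS h\,dx,\quad
R=\eta_2^\e,\quad U(h)=\tfrac12\big((h')^2-\xi^\e\big).
$$

Let $\{e_k\}_{k\ge0}$ be the real trigonometric orthonormal basis, with $e_0$
constant and $-e_k''=\la_ke_k$. The centered bridge $b=B^M-\overline{B^M}$ equals
$\sum_{k\ge1}\la_k^{-1/2}\gamma_ke_k$ with independent standard normal $\gamma_k$,
and its law is translation invariant. The smooth Gaussian function
$b^\e=\eta^\e*b$ converges uniformly to $b$, and
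\begin{equation}\label{eq:var}
E[b^\e(x)^2]\le C,\qquad E[(b^\e)'(x)^2]=\xi^\e-1/M\le C/\e.
\end{equation}
For $\ka\in\{-1,0,1\}$ we consider
\begin{equation}\label{eq:kappa}
dh_t=\big(\tfrac12h_t''+\ka R*U(h_t)\big)dt+dW_t^\e,\qquad h_0=b^\e .
\end{equation}
The case $\ka=1$ is \eqref{eq:FQ}, with the initial height normalized by
$\bar h_0=0$.

For $\ka=0$ the equation is linear, and its solution is continuous in every
$H^m$. The map $h\mapsto R*U(h)$ is locally Lipschitz from $H^1$ to every $H^m$.
Hence, after subtracting the linear solution, the contraction principle gives a
pathwise unique adapted solution of \eqref{eq:kappa} up to an explosion time
$\zeta$, again continuous in every $H^m$. Put
$$
S_t=\int_0^t\|\eta^\e*U(h_s)\|^2ds .
$$
For fixed $\e$, the norm $\|R*U\|_{H^1}$ is at most a constant times
$\|\eta^\e*U\|$. So Duhamel's formula bounds $\|h_t\|_{H^1}$ on bounded time
intervals as long as $S_t$ stays bounded, and therefore
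\begin{equation}\label{eq:explode}
S_\zeta=\infty\quad\text{on }\{\zeta<\infty\}.
\end{equation}
We denote the law of the solution by $P_\ka$ and its expectation by $E_\ka$. The
reversal of a path is defined by
$$
\check h_t=h_{T-t}-\bar h_T,\quad 0\le t\le T .
$$

\begin{thm}\label{thm:rev}
For each $\ka\in\{-1,0,1\}$, the solution of \eqref{eq:kappa} does not explode,
and $\check h$ has the law $P_{-\ka}$ on $[0,T]$. For every $t\ge0$, the function
$h_t-\bar h_t$ has the law of $b^\e$.
\end{thm}

This is elementary for $\ka=0$. Indeed, $\eta^\e*e_k=\hat\eta_ke_k$ with real
$\hat\eta_k$, since $\eta$ is even. Thus the coordinates $\lan h_t,e_k\ran$,
$k\ge1$, are independent Ornstein-Uhlenbeck processes started with their
stationary variances $\hat\eta_k^2/\la_k$, and so they are reversible. The mean
$\bar h_t$ is an independent Brownian motion started at $0$, and
$\bar h_{T-t}-\bar h_T$ has the same law. The other cases are proved in Section
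\ref{sec:inv}.

\subsection{The forward-backward formula}

By a \emph{field of degree $\la$} we mean a smooth map
$V:[0,T]\times H^2\to C(\SS)$, with derivatives bounded on bounded sets, such
that $V(s,h+a)=e^{\la a}V(s,h)$ for all constants $a$. Let $D_y$ denote the
derivative in $h$ in the direction $R(\cdot-y)$. Since $R$ is even and has
integral $1$,
\begin{equation}\label{eq:D}
D_y[h(x)]=R(x-y),\qquad D_y[h'(y)]=R'(0)=0,\qquad D_y[\bar h]=1/M .
\end{equation}
We define the \emph{divergence} of $V$ by
\begin{equation}\label{eq:div}
\dv V(s,h)=\int_\SS\Big\{V(s,h)(y)\,h''(y)+D_y\big[V(s,h)(y)\big]\Big\}dy .
\end{equation}
For example, $U$ is a field of degree $0$, and \eqref{eq:D} gives
\begin{equation}\label{eq:divU}
\dv U(h)=\frac12\int_\SS\big((h')^2-\xi^\e\big)h''\,dy=0,
\end{equation}
because the integrand is the derivative of a periodic function.

Equation \eqref{eq:kappa} expresses $W^\e$ as a function of the path $h$.
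Therefore, if $\check h$ has the law $P_{-\ka}$, it solves \eqref{eq:kappa} with
$-\ka$ in place of $\ka$ and with some noise $\check W^\e$. In the filtration of
$\check h$, this noise is a Wiener process with the same law as $W^\e$.

\begin{lem}\label{lem:FB}
Suppose that $h$ solves \eqref{eq:kappa} on $[0,T]$ and that $\check h$ has the
law $P_{-\ka}$. Then, for every field $V$ of degree $\la$, almost surely for all
$t\in[0,T]$,
\begin{equation}\label{eq:FB}
-\int_0^t\dv V(s,h_s)ds=\int_0^t\lan V(s,h_s),dW_s^\e\ran
+e^{\la\bar h_T}\int_{T-t}^T\lan V(T-s,\check h_s),d\check W_s^\e\ran .
\end{equation}
\end{lem}

\begin{proof}
Both sides are continuous in $t$, so we may fix $t$. Call the two terms on the
right $I$ and $\check I$, and write $V_s=V(s,h_s)$. Along partitions $\{t_i\}$ of
$[0,t]$ with mesh tending to $0$, we have the limits in probability
\begin{align*}
\sum_i\lan V_{t_i},h_{t_{i+1}}-h_{t_i}\ran
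&\to\int_0^t\lan V_s,\tfrac12h_s''+\ka R*U(h_s)\ran ds+I,\\
\sum_i\lan V_{t_{i+1}},h_{t_i}-h_{t_{i+1}}\ran
&\to\int_0^t\lan V_s,\tfrac12h_s''-\ka R*U(h_s)\ran ds+\check I .
\end{align*}
The second limit holds because $V_s=e^{\la\bar h_T}V(s,\check h_{T-s})$, so that
the second sum is $e^{\la\bar h_T}$ times an adapted Riemann sum for $\check h$.

The left sides add up to $-\sum_i\lan V_{t_{i+1}}-V_{t_i},h_{t_{i+1}}-h_{t_i}\ran$,
which converges to minus the cross variation of the $L^2(\SS)$-valued
semimartingales $V_s$ and $h_s$. Write $W^\e=\sum_kw_k\psi_k$ with
$\psi_k=\eta^\e*e_k$ and independent Brownian motions $w_k$, and let
$\partial_\psi$ be the derivative in the direction $\psi$. By It\^o's formula and
the identity $\sum_k\psi_k(y)\psi_k=R(\cdot-y)$, the cross variation is
$$
\int_0^t\sum_k\lan\partial_{\psi_k}V(s,h_s),\psi_k\ran ds
=\int_0^t\int_\SS D_y\big[V(s,h_s)(y)\big]dyds .
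$$
When the right sides are added, the terms with $\ka$ cancel. This gives
\eqref{eq:FB}.
\end{proof}

The integrals in \eqref{eq:FB} will be estimated by It\^o's isometry and the
inequality $\|\eta^\e*V\|\le\|V\|$.

\subsection{Proof of Theorem \ref{thm:rev}}\label{sec:inv}

Let $\ka=\pm1$. On the paths of the linear equation define
$$
\mathcal E_\ka(h)=\exp\Big\{\ka\int_0^T\lan U(h_s),dW_s^\e\ran-\tfrac12S_T\Big\}.
$$
The stochastic integral equals $\int_0^T\lan\eta^\e*U(h_s),dW_s\ran$, and a drift
$\ka\,\eta^\e*U$ for $W$ is a drift $\ka R*U$ for $W^\e$. If we stop when $S$
reaches $n$, Novikov's condition holds. Girsanov's theorem and pathwise
uniqueness then give
$$
E_\ka[F(h);\,\zeta>T,\,S_T<n]=E_0[F(h)\mathcal E_\ka(h);\,S_T<n]
$$
for every measurable $F\ge0$ on $C([0,T],H^2)$. Letting $n\to\infty$, we obtain
\begin{equation}\label{eq:Gir}
E_\ka[F(h);\,\zeta>T]=E_0[F(h)\mathcal E_\ka(h)].
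\end{equation}

Now apply Lemma \ref{lem:FB} to the linear equation and the field $U$. By
\eqref{eq:divU}, the stochastic integral in $\mathcal E_\ka$ changes sign when $h$
is replaced by $\check h$, whereas $S_T$ is unchanged. Thus
$\mathcal E_\ka(h)=\mathcal E_{-\ka}(\check h)$, $P_0$-a.s. Since reversal
preserves $P_0$, two applications of \eqref{eq:Gir} yield
\begin{equation}\label{eq:dual}
E_\ka[F(\check h);\,\zeta>T]=E_0[F(\check h)\mathcal E_{-\ka}(\check h)]
=E_{-\ka}[F(h);\,\zeta>T].
\end{equation}
Take $F(h)=f(h_0)$ with $f\ge0$. As $T$ is arbitrary, we find
\begin{equation}\label{eq:sub}
E_\ka[f(h_t-\bar h_t);\,\zeta>t]\le E[f(b^\e)]\quad\text{for all }t\ge0 .
\end{equation}
In particular, $E_\ka[S_{T\wedge\zeta}]\le T\,E[\|\eta^\e*U(b^\e)\|^2]<\infty$ for
every $T$, and so $\zeta=\infty$ a.s.\ by \eqref{eq:explode}. Now \eqref{eq:dual}
says that $\check h$ has the law $P_{-\ka}$. Finally, \eqref{eq:sub} is an
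inequality between two probability measures, hence an equality. \qed

\subsection{A bound on the mean height}

From now on, $h$ is the solution of \eqref{eq:kappa} with $\ka=1$. By Theorem
\ref{thm:rev}, Lemma \ref{lem:FB} applies to it.

\begin{lem}\label{lem:mean}
We have $E[\sup_{0\le t\le T}\bar h_t^2]\le C$.
\end{lem}

\begin{proof}
The field $V(h)=h-\bar h$ has degree $0$, and by \eqref{eq:D},
$$
\dv V(h)=-\|h'\|^2+M\xi^\e-1=-2M\,\overline{U(h)}-1 .
$$
Averaging \eqref{eq:kappa} over $\SS$ therefore gives
$$
\bar h_t=-\frac1{2M}\Big(t+\int_0^t\dv V(h_s)ds\Big)+\overline{W_t^\e},
$$
where the last term is a Brownian motion of variance $t/M$. Both $V(h_s)$ and
$V(\check h_s)$ have the law of $b^\e$, and $E[\|b^\e\|^2]\le C$. The claim
follows from \eqref{eq:FB} and Doob's inequality for the two martingales.
\end{proof}

\section{Cole-Hopf transform and proofs of Theorems \ref{thm:1} and
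\ref{thm:2}}\label{sec:3}

\subsection{The transformed equation}

Set $Z^\e=e^h$. It\^o's correction $\frac12\xi^\e Z^\e dt$ cancels the constant in
$U$, and $(Z^\e)''=Z^\e(h''+(h')^2)$. Hence
\begin{equation}\label{eq:Ze}
dZ^\e_t=\Big(\tfrac12(Z_t^\e)''+\tfrac1{24}Z_t^\e+\tfrac12A(h_t)\Big)dt
+Z^\e_t\,dW_t^\e,
\end{equation}
where
$$
A(h)(x)=e^{h(x)}\Big\{R*(h')^2(x)-h'(x)^2-\tfrac1{12}\Big\}.
$$
For $L>0$, let $\tau_L=\inf\{t\ge0:|\bar h_t|\ge L\}$. By Lemma \ref{lem:mean},
\begin{equation}\label{eq:tau}
P(\tau_L\le T)\le C/L^2\quad\text{uniformly in }\e .
\end{equation}

\subsection{The nonlinear term as a divergence}

The next theorem shows that $A$ is negligible after integration in time.

\begin{thm}\label{thm:BG}
For $0<t\le T$ and $\fa\in C^\infty([0,t]\times\SS)$,
$$
E\Big[\Big(\int_0^t\lan A(h_s),\fa_s\ran ds\Big)^2;\ \tau_L>t\Big]
\le Ce^{6L}\,\e\int_0^t\|\fa_s\|^2ds .
$$
\end{thm}

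Its proof rests on a deterministic identity. Define a function $K$ on $\SS$ by
$$
K(r)=\tfrac12\sgn r-\int_0^rR(u)du,\qquad |r|\le M/2 .
$$
Then $|K|\le\frac12 1_{[-2\e,2\e]}$, and $K'=\delta_0-R$ in the sense of
distributions. Since $K(0\pm)=\pm\frac12$, the square $K^2$ has no jump at $0$.
Consequently,
\begin{equation}\label{eq:K}
(K^2)'=-2KR,\qquad \int_\SS K^2R\,dr=2\int_0^{1/2}k^2dk=\frac1{12},
\end{equation}
where we substituted $k=K(r)$ on $r>0$.

\begin{lem}\label{lem:key}
For $x\in\SS$ and $h\in H^2$, put
$$
V_x(h)(y)=e^{h(x)}\big\{2K(y-x)h'(y)-K(y-x)^2\big\}.
$$
Then $\dv V_x(h)=A(h)(x)$, where $\dv$ is given by the formula \eqref{eq:div}.
\end{lem}

\begin{proof}
In the integrals below, $K$ and $R$ are evaluated at $y-x$. Using
$2h'h''=((h')^2)'$ and integrating both terms by parts, we get
$$
\int_\SS V_x(h)\,h''dy
=e^{h(x)}\Big\{R*(h')^2(x)-h'(x)^2-2\int_\SS KR\,h'dy\Big\}.
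$$
By \eqref{eq:D}, $D_y[V_x(h)(y)]=R(y-x)V_x(h)(y)$. So \eqref{eq:K} gives
$$
\int_\SS D_y[V_x(h)(y)]dy=e^{h(x)}\Big\{2\int_\SS KR\,h'dy-\frac1{12}\Big\}.
$$
The sum of these two expressions is $A(h)(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BG}]
The map $V(s,h)=\int_\SS\fa_s(x)V_x(h)dx$ is a field of degree $1$, and
$\dv V(s,h)=\lan A(h),\fa_s\ran$ by Lemma \ref{lem:key}. By \eqref{eq:var} and
Schwarz's inequality,
$$
E[V_x(b^\e)(y)^2]^{1/2}\le C\e^{-1/2}|K(y-x)| .
$$
Since $\int_\SS|K|\le2\e$, the inequalities of Minkowski and Young give
\begin{equation}\label{eq:small}
E[\|V(s,b^\e)\|^2]\le C\e^{-1}\big\||K|*|\fa_s|\big\|^2\le C\e\|\fa_s\|^2 .
\end{equation}

Apply \eqref{eq:FB} with $t$ in the role of $T$. On $\{\tau_L>t\}$, the prefactor
$e^{\bar h_t}$ is at most $e^L$, and the means of $h_s$ and $\check h_s$ lie in
$[-2L,2L]$ for all $s\le t$. On this event, therefore, neither stochastic integral
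changes if we replace $V$ by
$$
\tilde V(s,h)=1_{\{|\bar h|\le2L\}}V(s,h).
$$
We have $\|\tilde V(s,h)\|\le e^{2L}\|V(s,h-\bar h)\|$. By Theorem \ref{thm:rev},
both $h_s$ and $\check h_s$ have the law of $b^\e$ once their means are
subtracted. So It\^o's isometry and \eqref{eq:small} bound the second moment of
each modified integral by $Ce^{4L}\e\int_0^t\|\fa_s\|^2ds$. The prefactor
contributes at most another $e^{2L}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

We use Gronwall's inequality in the following form, which is proved by iteration:
if $f\ge0$ is bounded and measurable on $[0,T]$, then
\begin{equation}\label{eq:Gron}
f(t)\le C\int_0^t(t-s)^{-1/2}f(s)ds\ \text{ for all }t\le T
\quad\Longrightarrow\quad f=0 .
\end{equation}

\noindent{\it Step 1.} Let $Z$ solve \eqref{eq:24} with $Z_0=e^b$. Fix $L$ and put
$$
f_\e(t)=E\big[(Z_t^\e(x)-Z_t(x))^2;\ \tau_L>t\big].
$$
By translation invariance, this does not depend on $x$. It is bounded uniformly
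in $\e$ and $t\le T$, because $Z^\e_t\le e^Le^{h_t-\bar h_t}$ on $\{\tau_L>t\}$.

Fix $(t,x)$ with $0<t\le T$, and let $g_s=e^{(t-s)/24}p^M_{t-s}(x-\cdot)$, so that
$\|g_s\|^2\le C(t-s)^{-1/2}$. The mild forms of \eqref{eq:Ze} and \eqref{eq:24}
give
\begin{align*}
Z^\e_t(x)-Z_t(x)={}&\lan g_0,e^{b^\e}-e^b\ran+\frac12\int_0^t\lan A(h_s),g_s\ran ds\\
&+\int_0^t\lan\eta^\e*(g_sZ_s)-g_sZ_s,dW_s\ran
+\int_0^t\big\lan\eta^\e*\big(g_s(Z^\e_s-Z_s)\big),dW_s\big\ran .
\end{align*}
We estimate the second moments of these four terms on $\{\tau_L>t\}$.

The first tends to $0$, since $b^\e(y)\to b(y)$ in $L^2$ and these variables are
jointly Gaussian. The second is at most $Ce^{6L}\e$: apply Theorem \ref{thm:BG}
on $[0,t-\delta]$, where $g$ is smooth, and let $\delta\downarrow0$ by Fatou's
lemma. The third tends to $0$ by It\^o's isometry and dominated convergence,
since $\int_0^tE[\|g_sZ_s\|^2]ds<\infty$. In the fourth term we may insert
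$1_{\{\tau_L>s\}}$ under the integral, and then It\^o's isometry bounds its second
moment by $\int_0^t\|g_s\|^2f_\e(s)ds$.

By Fatou's lemma, $f=\limsup_{\e\downarrow0}f_\e$, taken along any sequence,
satisfies the inequality in \eqref{eq:Gron}. Hence $f=0$. Letting $L\to\infty$
and using \eqref{eq:tau}, we conclude that $Z_t^\e(x)\to Z_t(x)$ in probability
for every $(t,x)$.

\smallskip
\noindent{\it Step 2.} The means $\bar h_t$ are tight by Lemma \ref{lem:mean}, and
$h_t-\bar h_t$ has the law of $b^\e$, which converges uniformly to $b$. Thus
$Z_t^\e-Z_t$ is tight in $C(\SS)$ along any sequence $\e\downarrow0$. By Step 1,
its only possible limit is $0$. So $Z^\e_t\to Z_t$ in probability in $C(\SS)$.
Since $Z^\e_t/Z_t^\e(0)$ has the law of $e^{b^\e-b^\e(0)}$, the ratio $Z_t/Z_t(0)$
has the law of $e^{b-b(0)}=e^{B^M}$.

Finally, the processes in the theorem are
$e^{h^{\e,M}}=e^{a-b^\e(0)}Z^\e$ and $Z^M=e^{a-b(0)}Z$, and $b^\e(0)\to b(0)$
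almost surely. This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:line}

In this subsection, constants depend only on $T$.

\smallskip
\noindent{\it Step 1.} Let $Z$ solve \eqref{eq:SHE} with $Z(0,\cdot)=e^B$. We show
that
\begin{equation}\label{eq:tilt}
Z(t,\cdot)/Z(t,0)\ \text{ has the law of }e^B .
\end{equation}
Identify $\SS_M$ with $I_M=[-M/2,M/2)$, and realize the bridge as the periodic
extension of
$$
B^M(x)=B(x)-\tfrac xM\big(B(M/2)-B(-M/2)\big),\quad x\in I_M .
$$
For every $x\in\R$, we have $E[e^{2B^M(x)}]\le e^{2|x|}$, and
$e^{B^M(x)}\to e^{B(x)}$ in $L^2$ as $M\to\infty$. Let $Z^M$ be as in Theorem
\ref{thm:1}, with $a=0$ and with the restriction of $W$ to $I_M$ as its noise.
The periodic function $Y^M=e^{-t/24}Z^M$ satisfies
$$
Y^M(t,x)=p_t*e^{B^M}(x)+\int_0^t\int_\R q^M_{t-s}(x,y)Y^M(s,y)W(dsdy),
$$
where $q^M_s(x,y)=1_{I_M}(y)p_s^M(x-y)$.

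For $s\le T$ and $M\ge1$, both $q^M_s$ and $p_s$ are bounded by $Cs^{-1/2}$. Also,
$|y|\le|y+nM|$ for $y\in I_M$ and $n\in\Z$. Unfolding the sum that defines
$p^M_s$, we therefore obtain
\begin{equation}\label{eq:q}
\int_\R\big(q_s^M(x,y)-p_s(x-y)\big)^2e^{2|y|}dy
\le Cs^{-1/2}\int_{|y|\ge M/2}p_s(x-y)e^{2|y|}dy .
\end{equation}
Since $\int_\R p_s(x-y)e^{2|y|}dy\le Ce^{2|x|}$, it follows that
\begin{equation}\label{eq:pq}
\int_\R\big(q_s^M(x,y)^2+p_s(x-y)^2\big)e^{2|y|}dy\le Cs^{-1/2}e^{2|x|}.
\end{equation}
With \eqref{eq:pq}, Picard iteration gives
$E[Y^M(t,x)^2+Z(t,x)^2]\le Ce^{2|x|}$ for $t\le T$, uniformly in $M$. Now write
\begin{align*}
(Y^M-Z)(t,x)={}&p_t*(e^{B^M}-e^B)(x)\\
&+\int_0^t\int_\R\big(q^M_{t-s}(x,y)-p_{t-s}(x-y)\big)Y^M(s,y)W(dsdy)\\
&+\int_0^t\int_\R p_{t-s}(x-y)(Y^M-Z)(s,y)W(dsdy).
\end{align*}
As $M\to\infty$ through the integers, the first two terms tend to $0$ in $L^2$, by
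dominated convergence and \eqref{eq:q}. By Fatou's lemma and \eqref{eq:pq}, the
bounded nondecreasing function
$$
f(t)=\sup_{s\le t,\ x\in\R}e^{-2|x|}\limsup_{M\to\infty}E[(Y^M-Z)(s,x)^2]
$$
satisfies the inequality in \eqref{eq:Gron}, and so it vanishes. Thus
$Y^M(t,x)\to Z(t,x)$ in $L^2$. By Theorem \ref{thm:1}, $Y^M(t,\cdot)/Y^M(t,0)$ has
the law of $e^{B^M}$. Since $Z(t,0)>0$, we can pass to the limit in the finite
dimensional distributions, and \eqref{eq:tilt} follows.

\smallskip
\noindent{\it Step 2.} Put $Z^c(t,x)=e^{cx+c^2t/2}Z(t,x+ct)$. Substituting
$y\mapsto y+cs$ in the mild equation and using
$$
e^{cx+c^2t/2}\,p_{t-s}\big(x-y+c(t-s)\big)=p_{t-s}(x-y)\,e^{cy+c^2s/2},
$$
we see that $Z^c$ solves \eqref{eq:SHE} with initial value $e^{B(x)+cx}$ and with
the white noise $\dot W(t,x+ct)$. By \eqref{eq:tilt} and the stationarity of
Brownian increments, $Z^c(t,\cdot)/Z^c(t,0)$ has the law of
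$x\mapsto e^{B(x)+cx}$.

Let $G\ge0$. By the linearity of \eqref{eq:SHE}, Fubini's theorem and the
substitution $a\mapsto a-\log Z^c(t,0)$,
\begin{align*}
\int E_Z[G(Z(t))]\,\mu^c(dZ)&=E\Big[\int_\R G\big(e^aZ^c(t,\cdot)\big)da\Big]\\
&=E\Big[\int_\R G\Big(e^a\frac{Z^c(t,\cdot)}{Z^c(t,0)}\Big)da\Big]=\int G\,d\mu^c .
\end{align*}
For integrable $G$, apply this to its positive and negative parts. \qed

\end{document}
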